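# Simultaneous diagonalization beyond AW\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes proved that every commuting set of normal matrices over an AW\*-algebra is simultaneously diagonalizable, and asked whether this property characterizes AW\*-algebras. We prove a stronger form of their theorem, with a sharp cardinal bound. It shows in particular that countable commuting sets of normal matrices are diagonalizable over every Rickart C\*-algebra. We answer their question negatively, even among simple C\*-algebras with a unique trace. We also show that the answer is positive for all postliminal C\*-algebras.

## 1. Introduction

Let $A$ be a unital C\*-algebra. A set $X\subseteq M_n(A)$ is *diagonalizable* if there is a unitary $u\in M_n(A)$ such that $uxu^*$ is diagonal for all $x\in X$. The algebra $A$ is *simultaneously $n$-diagonalizable* if every commuting set of normal elements of $M_n(A)$ is diagonalizable.

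### Previous results

Deckard and Pearcy [DP] diagonalized single normal matrices over commutative AW\*-algebras. Kadison [K] proved simultaneous diagonalization over countably decomposable von Neumann algebras. The most general result known to me is the theorem of Heunen and Reyes [HR]: *every AW\*-algebra is simultaneously $n$-diagonalizable for all $n$.*

Grove and Pedersen [GP] analysed the commutative case in detail, including the diagonalization of single matrices. They proved that a commutative C\*-algebra which is simultaneously $n$-diagonalizable for some $n\ge2$ is an AW\*-algebra. Heunen and Reyes ask, at the end of [HR, §7], whether every C\*-algebra that is simultaneously $n$-diagonalizable for all $n$ is an AW\*-algebra. I know of no previous answer.

### New results

Let $\kappa$ be an infinite cardinal. Call a unital C\*-algebra $A$ *$\kappa$-Baer* if the right annihilator of every subset of cardinality at most $\kappa$ is $pA$ for some projection $p$. Call $A$ *matricially $\kappa$-Baer* if every $M_m(A)$ is $\kappa$-Baer. There are two basic classes of examples.

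* AW\*-algebras are matricially $\kappa$-Baer for every $\kappa$, because matrix algebras over AW\*-algebras are AW\*-algebras [B1].
* Rickart C\*-algebras, where the annihilator condition is required only for single elements, are matricially $\aleph_0$-Baer. Indeed, matrix algebras over them are Rickart [AG], and a sequence of contractions $x_j$ has the same right annihilator as $\sum 2^{-j}x_j^*x_j$.

**Theorem A.** *If $A$ is matricially $\kappa$-Baer, then every commuting set of at most $\kappa$ normal elements of $M_n(A)$ is diagonalizable. In particular, every countable commuting set of normal matrices over a Rickart C\*-algebra is diagonalizable. For every $\kappa$ and every $n\geq2$, the bound $\kappa$ on the size of the set cannot be replaced by $\kappa^+$.*

Theorem A contains the Heunen–Reyes theorem. Its proof uses neither their theorem nor their dimension theory.

**Theorem B.** *The following algebras are simultaneously $n$-diagonalizable for every $n$, but are not AW\*-algebras.*

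1. *The quotient $B(H)/J$, where $\dim H=\aleph_1$ and $J$ is the ideal of operators with separable range.*
2. *A certain simple unital C\*-algebra of real rank zero with a unique tracial state. This algebra is not even Rickart.*

**Theorem C.** *For a unital postliminal (type I) C\*-algebra $A$, the following are equivalent:*

1. *$A$ is simultaneously $n$-diagonalizable for some $n\ge2$;*
2. *$A$ is simultaneously $n$-diagonalizable for all $n$;*
3. *$A$ is an AW\*-algebra.*

Theorem B answers the question of Heunen and Reyes. Theorem C extends the Grove–Pedersen converse from commutative to postliminal algebras. All proofs are in ZFC.

### Conventions

We write $\sim$ and $\precsim$ for Murray–von Neumann equivalence and subequivalence, and $e_{ij}$ for the standard matrix units. A *masa* is a maximal abelian self-adjoint subalgebra. By Fuglede's theorem, every commuting set of normal elements lies in a masa. We repeatedly use the following criterion.

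**(1.1)** *A set $X\subseteq M_n(A)$ is diagonalizable if and only if there are projections $f_1,\dots,f_n$ commuting with $X$ such that $\sum f_i=1$ and $f_i\sim e_{ii}$.*

Indeed, if $v_i^*v_i=e_{ii}$ and $v_iv_i^*=f_i$, take $u=\sum v_i^*$. Conversely, take $f_i=u^*e_{ii}u$.

## 2. Projections in matricially $\kappa$-Baer algebras

This section adapts standard arguments of Kaplansky and Berberian (see [B2]). We give proofs because only suprema of at most $\kappa$ projections are available. Throughout, $M$ is matricially $\kappa$-Baer and all families have size at most $\kappa$.

For $S\subseteq M$ with $|S|\le\kappa$, let $R(S)$ be the projection determined by
$$Sy=0\iff R(S)y=0.$$
Write $\mathrm r(x)=R(\{x\})$ and $\mathrm l(x)=\mathrm r(x^*)$. If $S$ consists of projections, then $R(S)$ is their supremum. Orthogonal suprema are written as sums. If a projection $z$ commutes with projections $e_i$, comparison of annihilators gives $z\bigvee e_i=\bigvee ze_i$.

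By uniqueness, $R(S)$ commutes with every unitary that commutes with $S$. Hence the commutant of a self-adjoint set $T\subseteq M$ is closed under $R$. This applies to the centre and to every masa. Applying it to $T\otimes1\subseteq M_m(M)$ shows that such commutants are matricially $\kappa$-Baer.

If $h=h^*$ lies in a masa, then $\mathrm r((h-t)_+)$ corresponds to a clopen set between $\{h>t\}$ and $\{h\ge t\}$. So $h$ is in the closed span of these projections for $t\in\mathbb Q$. In particular, masas are generated by projections.

Call a projection $e$ *properly infinite* if $e=e'+e''$ with $e'\sim e''\sim e$.

**Lemma 2.1.**

(a) *For all $x$, $\mathrm l(x)\sim\mathrm r(x)$.*

(b) *If $(e_i)$ and $(f_i)$ are orthogonal families with $e_i\sim f_i$, then $\sum e_i\sim\sum f_i$.*

(c) *If $e\precsim f\precsim e$, then $e\sim f$.*

(d) *If $e$ is properly infinite and $f\precsim e$, then $e\vee f\sim e$.*

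*Proof.* (a) Put $h=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$ and $s=\mathrm r(h_+)-\mathrm r(h_-)$. Conjugation by $\operatorname{diag}(1,-1)$ negates $h$, and hence $s$. So $s=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}$ for some $v$. Now use $s^2=\mathrm r(h)=\operatorname{diag}(\mathrm l(x),\mathrm r(x))$.

(b) Let $v_i^*v_i=e_i$ and $v_iv_i^*=f_i$. Put $e=\sum e_i$, $f=\sum f_i$, and
$$p=\sum_i\frac12\begin{pmatrix}e_i&v_i^*\\v_i&f_i\end{pmatrix}.$$
Multiplying $p$ on either side by $\operatorname{diag}(e_i,f_i)$ gives its $i$th summand. So $v=2p_{21}\in fMe$ satisfies $ve_i=v_i=f_iv$. Then $(v^*v-1)e_i=0$ for all $i$, so $v^*v=e$. Likewise $vv^*=f$.

(c) We may assume $f\le e$. Choose $v$ with $v^*v=e$ and $vv^*\le f$, and put $d=\sum_{j\ge0}v^j(e-f)v^{*j}$. By (b), $d\sim d-(e-f)$. Add $e-d$ to both sides.

(d) We have $e\vee f-e=\mathrm l((1-e)f)\precsim f\precsim e$. Hence $e\vee f\precsim e$, and (c) applies. ∎

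We use Lemma 2.1 without further comment.

Call $(M,G)$ a *$\kappa$-pair* if $G$ is a group of at most $\kappa$ unitaries in $M$ whose commutant is the centre of $M$. Central summands of $\kappa$-pairs are $\kappa$-pairs. For the rest of this section fix a $\kappa$-pair, and list $G$ as $(u_\alpha)_{\alpha<\kappa}$, with $u_0=1$ and repetitions allowed. The projection
$$c(e)=\bigvee_\alpha u_\alpha eu_\alpha^*$$
commutes with $G$, so it is the least central projection above $e$.

**Lemma 2.2.**

(a) *Given projections $e,f$, there are equivalent $e'\le e$ and $f'\le f$ with $c(e-e')c(f-f')=0$. Hence some central projection $z$ satisfies $ze\precsim zf$ and $(1-z)f\precsim(1-z)e$.*

(b) *If $e,f\le q$, some central projection $z$ satisfies $ze\precsim zf$ and $(1-z)(q-e)\precsim(1-z)(q-f)$.*

(c) *Suppose $1$ is properly infinite and $g_1,\dots,g_m$ are orthogonal with $\sum g_i\sim1$. Then there are central projections $z_i$ with sum $1$ and $z_ig_i\sim z_i$. In particular, if the $g_i$ are mutually equivalent, each is equivalent to $1$.*

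*Proof.* (a) Define recursively
$$x_\alpha=\Big(f-\sum_{\beta<\alpha}f_\beta\Big)u_\alpha\Big(e-\sum_{\beta<\alpha}e_\beta\Big),\qquad e_\alpha=\mathrm r(x_\alpha),\quad f_\alpha=\mathrm l(x_\alpha).$$
The sums $e'=\sum e_\alpha$ and $f'=\sum f_\alpha$ are equivalent. For every $\alpha$,
$$(f-f')u_\alpha(e-e')=(f-f')x_\alpha(e-e')=0.$$
So $f-f'$ is orthogonal to $c(e-e')$. Take $z=1-c(e-e')$.

(b) Let $a=e\wedge(q-f)$ and $b=f\wedge(q-e)$. Comparing the two supports of $fe$, and those of $(q-f)(q-e)$, gives
$$e-a\sim f-b,\qquad (q-e)-b\sim(q-f)-a.$$
Apply (a) to $a$ and $b$.

(c) For $m=2$, put $q=g_1+g_2$ and choose $e\le q$ with $e\sim q-e\sim1$. Apply (b) with $f=g_1$. The general case follows by induction, passing to central summands. ∎

**Lemma 2.3.** *If $1$ is not finite, some nonzero central projection is properly infinite.*

*Proof.* Let $v$ be a nonunitary isometry. The projection $e=\sum_{j\ge0}v^j(1-vv^*)v^{*j}$ is nonzero, and splitting the sum into even and odd terms shows that it is properly infinite.

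We try to choose orthogonal projections $e_\alpha\sim e$ for $\alpha<\kappa$, starting with $e_0=e$. At stage $\alpha>0$, put $s=\sum_{\beta<\alpha}e_\beta$ and $t=c(e)-s$. Note that $s$ is properly infinite. By Lemma 2.2(a), one of two cases occurs.

* There is a nonzero central $z\le c(e)$ with $zt\precsim ze$. Then $z=zs+zt\sim zs$, and we are done.
* There is $e'\le t$ with $e'\sim e$. Then put $e_\alpha=e'\vee\mathrm l(tu_\alpha e)$. This projection lies below $t$ and is equivalent to $e$.

If the first case never occurs, then $(c(e)-\sum e_\beta)u_\alpha e=0$ for every $\alpha$. Hence $c(e)=\sum e_\beta$, which is properly infinite. ∎

## 3. Proof of Theorem A

In the next three lemmas, $(M,G)$ is a $\kappa$-pair and $\mathcal B=\{b_\alpha:\alpha<\kappa\}$ is a commuting set of projections in $M$.

### The finite case

**Lemma 3.1.** *Suppose $1$ is finite and $g_1,\dots,g_n$ are projections with sum $1$. Then there are projections $f_i\sim g_i$ with sum $1$ that commute with $\mathcal B$.*

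*Proof.* We first record two consequences of finiteness.

*Cancellation: if $e\le p$, $f\le q$, $e\sim f$ and $p\precsim q$, then $p-e\precsim q-f$.* By Lemma 2.2(a), it suffices to consider a central summand in which $q-f\sim t\le p-e$. There $p\precsim q\sim e+t\le p$, so finiteness gives $t=p-e$.

*Continuity: let $\lambda\le\kappa$ be a limit ordinal, and let $(p_\alpha)_{\alpha\le\lambda}$ be increasing, with $p_0=0$ and with suprema taken at limits. If $p_\alpha\precsim g$ for all $\alpha<\lambda$, then $p_\lambda\precsim g$.* Indeed, additivity and cancellation let us choose, recursively, orthogonal copies of the projections $p_{\alpha+1}-p_\alpha$ below $g$. Their sum is equivalent to $p_\lambda$.

We claim that if $e$ commutes with $\mathcal B$ and $g\precsim e$, then some $f\le e$ with $f\sim g$ commutes with $\mathcal B$. We may assume $g\le e$. Fix a masa $C$ containing $\mathcal B$ and $e$. We construct increasing families $p_\alpha,q_\alpha\in C$ of subprojections of $e$, for $\alpha\le\kappa$, such that
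$$p_\alpha q_\alpha=0,\qquad p_\alpha\precsim g,\qquad q_\alpha\precsim e-g.$$
Start with $p_0=q_0=0$, and take suprema at limits, using continuity.

At a successor step put $r_\alpha=e-p_\alpha-q_\alpha$ and $t=p_\alpha+r_\alpha b_\alpha$. Lemma 2.2(b) gives a central $z_\alpha$ with
$$z_\alpha t\precsim z_\alpha g,\qquad (1-z_\alpha)(e-t)\precsim(1-z_\alpha)(e-g).$$
The requirements are therefore preserved by setting
$$p_{\alpha+1}=p_\alpha+z_\alpha r_\alpha b_\alpha,\qquad q_{\alpha+1}=q_\alpha+(1-z_\alpha)r_\alpha(1-b_\alpha).$$
With this choice, $b_\alpha r_{\alpha+1}=(1-z_\alpha)r_{\alpha+1}$. Hence every subprojection of $r=e-p_\kappa-q_\kappa$ commutes with $\mathcal B$.

Since $q_\kappa\precsim e-g$, cancellation gives $g\precsim p_\kappa+r$. Choose $g'\le g$ with $g'\sim p_\kappa$. By cancellation again, $g-g'\sim r'$ for some $r'\le r$. Then $f=p_\kappa+r'$ proves the claim.

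Using the claim and cancellation, choose successively $f_i\le1-\sum_{j<i}f_j$, commuting with $\mathcal B$, with $f_i\sim g_i$. Their sum is equivalent to $1$, so it equals $1$. ∎

### The properly infinite case

The next lemma replaces dimension theory. It divides any partition of $1$ into two equivalent parts, up to an error that lies locally inside a single member of the partition.

**Lemma 3.2.** *Let $1=\sum_{\alpha<\kappa}d_\alpha$. There are central projections $y_\alpha$, projections $r_\alpha\le d_\alpha$ with pairwise orthogonal central covers, and equivalent projections $a,b$ such that, with $P=\sum y_\alpha d_\alpha$,*
$$a\le P,\qquad b\le1-P,\qquad a+b=1-\sum r_\alpha .$$

*Proof.* We assign each new $d_\alpha$ to the side opposite to the current unmatched remainder, and then match as much as possible.

At stage $\alpha$ we will have central projections $y_\beta$ and remainders $r_\beta^\alpha\le d_\beta$ for $\beta<\alpha$. For fixed $\alpha$, the remainders have orthogonal central covers. For fixed $\beta$, they decrease with $\alpha$. At limit stages, including $\kappa$, take infima.

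Given stage $\alpha<\kappa$, put
$$t_\alpha=\sum_{\beta<\alpha}r^\alpha_\beta,\qquad y_\alpha=\sum_{\beta<\alpha}c(r_\beta^\alpha)(1-y_\beta).$$
By Lemma 2.2(a), choose equivalent $t'_\alpha\le t_\alpha$ and $d'_\alpha\le d_\alpha$ with $c(t_\alpha-t'_\alpha)c(d_\alpha-d'_\alpha)=0$. Set
$$r_\beta^{\alpha+1}=c(r_\beta^\alpha)(t_\alpha-t'_\alpha)\quad(\beta<\alpha),\qquad r_\alpha^{\alpha+1}=d_\alpha-d'_\alpha .$$
This preserves the requirements. Finally put $r_\beta=r^\kappa_\beta$.

By construction,
$$d_\beta=d'_\beta+\sum_{\beta<\alpha<\kappa}(r^\alpha_\beta-r_\beta^{\alpha+1})+r_\beta,\qquad t'_\alpha=\sum_{\beta<\alpha}(r^\alpha_\beta-r_\beta^{\alpha+1}).$$
So the projections $d'_\alpha$ and $t'_\alpha$ are all mutually orthogonal, with total sum $1-\sum r_\beta$.

Clearly $Pd'_\alpha=y_\alpha d'_\alpha$. Also $Pt'_\alpha=(1-y_\alpha)t'_\alpha$, because $c(r^\alpha_\beta)t'_\alpha\le d_\beta$ and $1-y_\alpha$ agrees with $y_\beta$ on $c(r^\alpha_\beta)$. Thus we may take
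$$a=\sum_\alpha\big(y_\alpha d'_\alpha+(1-y_\alpha)t'_\alpha\big),\qquad b=\sum_\alpha\big(y_\alpha t'_\alpha+(1-y_\alpha)d'_\alpha\big).$$
These are equivalent term by term. ∎

**Lemma 3.3.** *If $1$ is properly infinite, then for each $n$ there are projections $f_1,\dots,f_n$ with sum $1$, each equivalent to $1$ and commuting with $\mathcal B$.*

*Proof.* It suffices to treat $n=2$. To split a piece $f=vv^*$ further, where $v^*v=1$, apply that case to $v^*\mathcal Bv$.

Fix a masa $C\supseteq\mathcal B$. By Lemma 2.2(c), there are central projections $z_\alpha$ such that
$$s_\alpha=z_\alpha b_\alpha+(1-z_\alpha)(1-b_\alpha)\sim1.$$
Put $s=\bigwedge s_\alpha\in C$. Since $b_\alpha s=z_\alpha s$, every subprojection of $s$ commutes with $\mathcal B$. By Lemma 2.2(c), we may pass to central summands and assume that $s\sim1$ or $1-s\sim1$.

If $s\sim1$, write $s=s'+s''$ with $s'\sim s''\sim1$. Take $f_1=s'$ and $f_2=1-s'$.

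Suppose $1-s\sim1$. The projections $s$ and $1-s_\alpha$ have supremum $1$, and the complement of each is equivalent to $1$. Disjointifying them in $C$ gives a partition $1=\sum_{\alpha<\kappa}d_\alpha$ in $C$ with $1-d_\alpha\sim1$ for all $\alpha$.

Apply Lemma 3.2 to this partition, and note that $P\in C$. For each $\alpha$,
$$c(r_\alpha)(a+b)=c(r_\alpha)-r_\alpha\ \ge\ c(r_\alpha)(1-d_\alpha)\sim c(r_\alpha).$$
Also $a+b\ge 1-\sum c(r_\alpha)$. Hence $a+b\sim1$. Lemma 2.2(c) gives $a\sim b\sim1$, and so $P\sim1-P\sim1$. ∎

### The general case

Let $X\subseteq M_n(A)$ be as in Theorem A. Choose a masa containing $X$. Inside it, choose a nonempty set $\mathcal B$ of at most $\kappa$ projections with $X\subseteq C^*(\mathcal B)$.

Let $G$ be the group generated by the symmetries $2b-1$, for $b\in\mathcal B$, and finitely many unitaries spanning $M_n(\mathbb C)$. Let $M$ be the bicommutant of $G$ inside $M_n(A)$. Then $(M,G)$ is a $\kappa$-pair, and $M$ contains $\mathcal B$ and the matrix units.

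Call a central projection $z\in M$ *good* if there are $v_1,\dots,v_n\in M$ with
$$v_i^*v_i=ze_{ii},\qquad \sum_i v_iv_i^*=z,\qquad [v_iv_i^*,b]=0\quad(b\in\mathcal B).\tag{3.1}$$
By (1.1), it suffices to show that $1$ is good.

Central subprojections of good projections are good. By disjointification and additivity, a supremum of at most $\kappa$ good projections is good. Hence
$$I=\bigcup_{z\text{ good}}zM$$
is a closed ideal, and any $\kappa$ elements of $I$ lie in a single $zM$ with $z$ good.

Suppose $1$ is not good, so that $\bar M=M/I\ne0$. We check that $(\bar M,\bar G)$ is a $\kappa$-pair whose central projections lift to central projections of $M$.

* Let $S\subseteq M_m(M)$ with $|S|\le\kappa$. If $\bar S\bar y=0$, then $Sy(1-z)=0$ for some good $z$, so $\overline{R(S)}\bar y=0$. The converse holds because $x=xR(S)$ for $x\in S$. So $\bar M$ is matricially $\kappa$-Baer.
* If $\bar x$ commutes with $\bar G$, then for some good $z$ the element $(1-z)x$ commutes with $G$, and so is central. If $\bar x$ is also a projection, enlarging $z$ makes $(1-z)x$ a projection.

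Some nonzero central projection $\bar w\in\bar M$ satisfies the analogue of (3.1). If $\bar M$ is finite, this follows from Lemma 3.1. Otherwise, Lemma 2.3 gives a nonzero properly infinite central $\bar w$. Then $\bar w\bar e_{ii}\sim\bar w$ by Lemma 2.2(c), and Lemma 3.3 applies in $\bar w\bar M$.

Lift $\bar w$ to a central projection $w$, and lift the $\bar v_i$ arbitrarily. There are at most $\kappa$ relations in (3.1), so they all hold after multiplication by $1-z$ for some good $z$. Thus $w(1-z)$ is good, which gives $\bar w=0$. This contradiction proves that $X$ is diagonalizable.

### Sharpness

Let $\Omega=S\sqcup T$ with $|S|=|T|=\kappa^+$. Let $A\subseteq\ell^\infty(\Omega)$ be the C\*-algebra of functions that are constant off a set of size at most $\kappa$. Any $\kappa$ matrices over $A$ are constant off a common such set. Hence so is the pointwise projection onto their common kernel, and $A$ is matricially $\kappa$-Baer.

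Choose noncommuting projections $p,q\in M_n(\mathbb C)$. The projections $\delta_s\otimes p$ for $s\in S$ and $\delta_t\otimes q$ for $t\in T$ commute. A unitary diagonalizing them would take the same value at some $s\in S$ and some $t\in T$. That value would diagonalize both $p$ and $q$, which is impossible. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### The quotient of $B(H)$

Put $Q=B(H)/J$. For $x,y\in B(H)$, the operators $y^*x^*$ and $y^*\mathrm r(x)$ have the same closed range. So $xy\in J$ if and only if $\mathrm r(x)y\in J$. Therefore $Q$ is Rickart, and every projection of $Q$ lifts to a projection of $B(H)$. A nonzero projection lifts to one of rank $\aleph_1$, so it is equivalent to $1$. Moreover $M_n(Q)\cong Q$.

A masa $C$ of $M_n(Q)$ is generated by projections, by Section 2. It has no minimal projection $e$, since otherwise $\mathbb Ce$ would be a masa of $eM_n(Q)e\cong Q$. So $C$ contains $n$ nonzero projections with sum $1$. Each is equivalent to every $e_{ii}$. By (1.1), $Q$ is simultaneously $n$-diagonalizable.

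To see that $Q$ is not an AW\*-algebra, write $H=\ell^2(\omega_1\times\omega_1)$. Let $p_\alpha$ be the projection onto $\ell^2(\{\alpha\}\times\omega_1)$. Suppose $p\in B(H)$ is a projection with $\bar p\ge\bar p_\alpha$ for all $\alpha$. Each $(1-p)p_\alpha$ lies in $J$, so it kills all but countably many basis vectors. Choose $\beta_\alpha$ with $\delta_{(\alpha,\beta_\alpha)}\in pH$, and let $q\le p$ be the projection onto the closed span of these vectors. Then $\bar q\ne0$, while $\bar q\bar p_\alpha=0$ for all $\alpha$. Thus $\bar p-\bar q$ is a strictly smaller upper bound, and the $\bar p_\alpha$ have no supremum. This proves B(1).

### The tracial example: construction

We add projections and unitaries in $\mathfrak c=2^{\aleph_0}$ steps, while a pair of states keeps one fixed projection out of the algebra. The general scheme of enlarging while preserving an omission is familiar from constructions of Boolean algebras such as Haydon's [H].

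A *stage* $(M,\tau,B,\varphi_+,\varphi_-)$ consists of:

* a von Neumann algebra $M$ with a faithful normal tracial state $\tau$;
* a unital C\*-subalgebra $B\subseteq M$;
* two states $\varphi_\pm$ on $M$, not necessarily normal, that agree on $B$.

An *extension* is a stage with a unital trace-preserving inclusion $M\subseteq\tilde M$ such that $B\subseteq\tilde B$ and $\tilde\varphi_\pm|_M=\varphi_\pm$. Such inclusions are normal, so they preserve spectral projections. We also write $\tau$ for the normalized trace on matrices.

We use the following form of the tracial HNN extension ([U]; [FV, §3]).

> Let $(N,\tau)$ be a tracial von Neumann algebra, and let $\vartheta:N_1\to N_{-1}$ be a trace-preserving isomorphism between unital von Neumann subalgebras. There are a tracial von Neumann algebra $\tilde N\supseteq N$, whose trace extends $\tau$, and a unitary $u\in\tilde N$ with $uxu^*=\vartheta(x)$ for $x\in N_1$, such that all reduced words have trace zero. A *reduced word* is a product $x_0u^{\varepsilon_1}x_1\cdots u^{\varepsilon_l}x_l$, with $l\ge1$, $x_i\in N$ and $\varepsilon_i=\pm1$, in which $x_i$ is $\tau$-orthogonal to $N_{\varepsilon_i}$ whenever $\varepsilon_i\ne\varepsilon_{i+1}$.

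The end coefficients of a reduced word are arbitrary. So the trace-preserving conditional expectation $E:\tilde N\to N$ also kills all reduced words.

**Lemma 4.1.** *Fix $n\geq 1$ and a stage in which $B$ has norm density less than $\mathfrak c$. Each of the following tasks can be accomplished in an extension where $\tilde B$ is generated by $B$ and countably many elements.*

(a) *Given $h\in M_n(B)_+$ with kernel projection $e\in M_n(M)$, obtain a projection $f\in M_n(\tilde B)$ with $f\le e$ and $\tau(f)=\tau(e)/2$.*

(b) *Given projections $p,q\in M_n(B)$ of equal trace, make them unitarily equivalent in $M_n(\tilde B)$.*

(c) *Given $h=h^*\in M_n(B)$, obtain $\theta\in\mathbb R$ such that $\chi_{(-\infty,t]}(h)\in M_n(\tilde B)$ for all $t\in\theta+\mathbb Q$.*

*Proof.* (a) Embed $M$ diagonally in $\tilde M=M\oplus M$, with the average of the two traces. Put $\tilde\varphi_\pm(x,y)=\varphi_\pm(x)$. Adjoin to $B$ the entries of $f=(0,e)$. The first coordinate of every element of the resulting algebra $\tilde B$ lies in $B$, so the states agree on $\tilde B$.

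(b) We may assume $0<\tau(p)<1$. Form the HNN extension of $N=M_n(M)$ with
$$N_1=\operatorname{span}\{p,1-p\},\qquad N_{-1}=\operatorname{span}\{q,1-q\},\qquad \vartheta(p)=q.$$
Consider a word in $u^{\pm1}$ with coefficients in $M_n(B)$. At each sign change, split the coefficient into its component in $N_{\varepsilon_i}$ and its orthogonal component. Both lie in $M_n(B)$, because $N_{\pm1}\subseteq M_n(B)$. The first component produces a shorter word with coefficients in $M_n(B)$. By induction on length, the word is a sum of reduced words and an element of $M_n(B)$. Hence
$$E\big(C^*(M_n(B),u)\big)\subseteq M_n(B).$$
Write $\tilde N=M_n(\tilde M)$, where $\tilde M$ is the commutant of the matrix units. Then $E(\tilde M)=M$. Let $\tilde B$ be generated by $B$ and the entries of $u$. We have $E(\tilde B)\subseteq B$, so the states $\tilde\varphi_\pm=\varphi_\pm\circ E|_{\tilde M}$ agree on $\tilde B$.

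(c) We keep $M$ and $\varphi_\pm$ unchanged. Let $(\pi_\pm,\xi_\pm)$ be the GNS representations of $\varphi_\pm$, and put $K_\pm=\overline{\pi_\pm(B)\xi_\pm}$. The formula $W\pi_+(b)\xi_+=\pi_-(b)\xi_-$ defines a unitary $W:K_+\to K_-$ intertwining the actions of $B$.

The operators induced by $h$ on $K_+^n$ and $K_-^n$ have the same set $T$ of eigenvalues. Since $|T|\le\dim K_+^n<\mathfrak c$, we can choose $\theta\notin T+\mathbb Q$.

Fix $t\in\theta+\mathbb Q$ and put $e=\chi_{(-\infty,t]}(h)$. Choose continuous functions $0\le f_j\le\chi_{(-\infty,t]}\le g_j\le1$ with $g_j-f_j\to\chi_{\{t\}}$ pointwise. For $\eta\in K_\pm^n$,
$$\|\pi_\pm(e-f_j(h))\eta\|^2\le\langle\pi_\pm((g_j-f_j)(h))\eta,\eta\rangle\longrightarrow0,$$
because $t\notin T$. So the entries of $e$ leave $K_\pm$ invariant, and $W$ intertwines their restrictions. The set of these entries is closed under adjoints. The same two properties therefore hold for the C\*-algebra $\tilde B$ generated by $B$ and all such entries. Since $W\xi_+=\xi_-$, the states agree on $\tilde B$. ∎

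Start with $M_0=L^\infty[-1,1]$, with normalized Lebesgue measure, and $B_0=C[-1,1]$. Let $\varphi_+$ and $\varphi_-$ be weak\* cluster points of the averages over $(0,1/j)$ and $(-1/j,0)$ respectively. Both restrict to evaluation at $0$ on $B_0$. For $p_0=\chi_{(0,1]}$ we have
$$\varphi_+(p_0)=1,\qquad\varphi_-(p_0)=0.\tag{4.1}$$

We build a chain of stages indexed by $\alpha\le\mathfrak c$, in which $B_\alpha$ has density at most $\max(|\alpha|,\aleph_0)$. Partition $\mathfrak c$ into sets $S_{\beta,\gamma}$, for $\beta,\gamma<\mathfrak c$, each of cardinality $\mathfrak c$ and hence unbounded.

Once $B_\beta$ is constructed, it has cardinality $\mathfrak c$. List all its tasks from Lemma 4.1, for all $n$, in a sequence of length $\mathfrak c$. If $\alpha\in S_{\beta,\gamma}$ and $\beta\le\alpha$, obtain stage $\alpha+1$ by performing the $\gamma$th task of $B_\beta$. If $\beta>\alpha$, change nothing.

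At a limit $\lambda$, let $M_\lambda$ be the weak closure of $\bigcup_{\alpha<\lambda}M_\alpha$ in the GNS representation of its trace. Let $B_\lambda$ be the norm closure of $\bigcup_{\alpha<\lambda}B_\alpha$. Extend the two states from the union to $M_\lambda$ by Hahn–Banach. They agree on $B_\lambda$ by continuity.

Put $A=B_{\mathfrak c}$. Since $\mathfrak c$ has uncountable cofinality, $A=\bigcup_{\alpha<\mathfrak c}B_\alpha$. Therefore all tasks (a), (b), (c) for matrices over $A$ are accomplished within $A$.

### The tracial example: verification

**$A$ is not Rickart.** Let $k\in B_0$ be the function $k(t)=t$. In a Rickart algebra, $a=\mathrm r(k_+)$ would satisfy $ak_+=k_+$ and $ak_-=0$. The supports of $k_+$ and $k_-$ in $M_{\mathfrak c}$ are $p_0$ and $1-p_0$, so these equations force $a=p_0$. But $p_0\notin A$, by (4.1).

Now let $C\cong C(\Omega)$ be a masa of $M_n(A)$, and let $\mu$ be the Radon measure on $\Omega$ given by $\tau$. The spectral projections supplied by (c) for self-adjoint elements of $C$ commute with $C$, so they lie in $C$. Thus $C$ is generated by projections, and $\Omega$ is zero-dimensional. In particular, $A$ has real rank zero.

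**The measure $\mu$ has no atoms.** Suppose $\mu(\{\omega\})>0$. By regularity there is $h\in C_+$ with $h(\omega)=0$ and $\mu(\{h=0\})=\mu(\{\omega\})$. Its kernel projection $e\in M_n(M_{\mathfrak c})$ is nonzero. For $x\in C$,
$$\tau\big(|x-x(\omega)|^2e\big)=\int_{\{h=0\}}|x-x(\omega)|^2\,d\mu=0,$$
so $xe=x(\omega)e$. By (a), there is a projection $f\in M_n(A)$ with $f\le e$ and $\tau(f)=\tau(e)/2$. It commutes with $C$, so $f\in C$. Then $f=fe=f(\omega)e\in\{0,e\}$, a contradiction.

**Claim.** *If $q\in C$ is a projection of trace $s$ and $m\ge1$, then $C$ contains at least $\lfloor ms\rfloor-1$ orthogonal subprojections of $q$ of trace $1/m$.*

By compactness and the absence of atoms, for each $j$ there is a finite clopen partition of $\Omega$ into sets of measure less than $1/j$. List the indicators of all these sets as $q_1,q_2,\dots$, and put $h=\sum3^{-i}q_i$. Each level set of $h$ lies in one member of each partition, so it is null. Hence
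$$F(t)=\tau\big(q\chi_{(-\infty,t]}(h)\big)$$
is continuous. The element $g=F(h)\in C$ pushes the measure $q\,d\mu$ forward to Lebesgue measure on $[0,s]$. Choose $\theta$ for $g$ as in (c). After a rational translation, $0<\theta<1/m$. The projections
$$q\,\chi_{(\theta+(j-1)/m,\ \theta+j/m]}(g),\qquad 1\le j\le\lfloor ms\rfloor-1,$$
prove the claim.

**$A$ is simultaneously $n$-diagonalizable.** Take $q=1$ and $m=n$ in the claim, and add the complementary projection. This gives $n$ projections of trace $1/n$ in $C$ with sum $1$. By (b), they are equivalent to the $e_{ii}$. Now apply (1.1).

**$A$ is simple and has a unique trace.** Apply the claim to masas of $A$. For every $m$, the identity is a sum of $m$ projections of trace $1/m$, and by (b) all projections of trace $1/m$ are equivalent. A nonzero closed ideal contains a nonzero projection, by real rank zero. By the claim it contains a projection of trace $1/m$ for large $m$, and so it contains $1$.

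Any tracial state $\sigma$ takes the value $1/m$ on projections of $\tau$-trace $1/m$. Letting $m\to\infty$ in the claim gives $\sigma(q)\ge\tau(q)$ for every projection $q$. Applying this also to $1-q$ gives equality. By real rank zero, $\sigma=\tau$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Theorem A gives (3)⇒(2), and (2)⇒(1) is trivial. So let $A$ be unital, postliminal and simultaneously $n$-diagonalizable for a fixed $n\ge2$. We first show that $A$ is *subhomogeneous*, meaning that its irreducible representations have bounded finite dimension. We then identify $A$.

### Standard facts and notation

Let $L\subseteq A$ be a hereditary C\*-subalgebra. For $\pi\in\hat A$ with $\pi(L)\ne0$, the algebra $\pi(L)$ acts irreducibly on its essential subspace $\overline{\pi(L)H_\pi}$. This identifies $\hat L$ with an open subset of $\hat A$. Write $\operatorname{rk}_\pi L$ for the dimension of the essential subspace. For each integer $d\ge 0$, the set $\{\pi:\operatorname{rk}_\pi L>d\}$ is open. The closed ideals of $L$ are the algebras $L|_U=L\cap I_U$, where $I_U$ is the ideal of $A$ whose spectrum is the open set $U$. Since $A$ is postliminal, every nonzero $L$ contains a nonzero commutative hereditary subalgebra. For these facts see [D, Ch. 3] and [P, Chs. 4 and 6].

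Homogeneous C\*-algebras are locally trivial [F]. Applying this to the ideal corresponding to the irreducible representations of largest dimension gives the following.

**(5.1)** *A subhomogeneous C\*-algebra with an irreducible representation of dimension greater than $d$ has a nonzero ideal of the form $C_0(Y,M_k)$ with $k>d$.*

For an orthogonal family $\mathcal L$ of hereditary subalgebras of $A$, let $\mathcal L^\perp$ be its two-sided annihilator, which is hereditary. Put
$$B(\mathcal L)=\{a\in A: aL+La\subseteq L\text{ for all }L\in\mathcal L\}.$$
This unital C\*-algebra acts by multipliers on each $L$. Writing $\mathcal M(L)$ for the multiplier algebra, we obtain a homomorphism
$$\Theta:B(\mathcal L)\to W(\mathcal L):=\prod_{L\in\mathcal L}\mathcal M(L)$$
with kernel $\mathcal L^\perp$. Homomorphisms are applied to matrices entrywise.

### Three lemmas

**Lemma 5.1.** *Suppose every member of $\mathcal L$ has the form $C_0(Y,M_k)$, and let $h\in M_n(W(\mathcal L))$ be self-adjoint. There are projections $P_1,\dots,P_n\in M_n(B(\mathcal L))$ with sum $1$, each equivalent to $e_{11}$ in $M_n(A)$, such that each $\Theta(P_i)$ commutes with $h$.*

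*Proof.* For $L\in\mathcal L$ and positive $z$ in the centre of $L$, consider the elements $z\otimes1$ and $(z\otimes1)h_L$ of $M_n(L)$. All these self-adjoint elements commute. Apply (1.1) to obtain projections $P_i$ commuting with them.

Each entry $a$ of $P_i$ commutes with each such $z$. So $az=za=z^{1/2}az^{1/2}\in L$. These $z$ include an approximate unit for $L$, whence $a\in B(\mathcal L)$. Finally, $\Theta(P_i)$ commutes with every $(z\otimes 1)h_L$, and therefore with $h$. ∎

**Lemma 5.2.** *Let $\sigma$ be an irreducible representation of a unital C\*-algebra $W$, and let $0\neq V\subsetneq H_\sigma$ be a finite-dimensional subspace. There is a self-adjoint $h\in M_n(W)$ with the following property. Every projection in $M_n(W)$ that commutes with $h$ and leaves $V^n$ invariant acts on $V^n$ as $0$ or $1$.*

*Proof.* Choose a self-adjoint operator $a$ on $V^n$ with a cyclic unit vector $\xi$, and choose a unit vector $\eta\in H_\sigma^n$ orthogonal to $V^n$. By Kadison's transitivity theorem, some self-adjoint $h$ acts on $V^n\oplus\mathbb C\eta$ as $a+\xi\eta^*+\eta\xi^*$. The compressions of $\sigma(h)$ and $\sigma(h)^2$ to $V^n$ are $a$ and $a^2+\xi\xi^*$. These generate $B(V^n)$, and the restriction of a projection as in the statement commutes with both. ∎

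A *frame* is an orthogonal family $\mathcal L$ of subhomogeneous hereditary subalgebras with $\mathcal L^\perp=0$. Zero members are allowed. Frames exist: take a maximal orthogonal family of nonzero commutative hereditary subalgebras.

**Lemma 5.3.** *Let $\mathcal L$ be a frame and let $d\ge1$. There is an orthogonal family $\mathcal K$ of hereditary subalgebras, each of the form $C_0(Y,M_k)$ with $k>d$, such that $B(\mathcal L)\subseteq B(\mathcal K)$ and $\mathcal K^\perp$ is subhomogeneous.*

*Proof.* For finite $F\subseteq\mathcal L$, let $L_F$ be the hereditary subalgebra generated by the members of $F$. Its rank at each $\pi$ is the sum of theirs, so it is subhomogeneous. Choose a maximal orthogonal family $\mathcal K$ of nonzero algebras $L_F|_U$ of the form $C_0(Y,M_k)$ with $k>d$. Clearly $B(\mathcal L)\subseteq B(\mathcal K)$. Put $N=\mathcal K^\perp$.

For $L\in\mathcal L$, let $L^1$ be the closed sum of the ideals $L|_U$, taken over all pairs $(F,U)$ with $L\in F$ and $L_F|_U\in\mathcal K$. Let $L^0$ be the annihilator of $L^1$ in $L$. Then $N$ annihilates $L^1$.

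We also have $L^0\subseteq N$. Indeed, let $x\in L^0$ and $y\in L_F|_U\in\mathcal K$. If $L\notin F$, then $xy=0$. If $L\in F$, then $xyy^*x^*\in L^0\cap L^1=0$.

Let $D\subseteq N$ be the hereditary subalgebra generated by all the $L^0$. It has two properties.

(i) *If $y\in N$ and $Dy=0$, then $y=0$.* For $x\in L\in\mathcal L$, the element $xyy^*x^*\in L$ is annihilated by the essential ideal $L^0+L^1$ of $L$. So $xy=0$. Hence $yy^*\in\mathcal L^\perp=0$.

(ii) *For all $\pi$, $\operatorname{rk}_\pi D\le d$.* Otherwise there is a finite $F$ with $\pi(L^0)\ne0$ for all $L\in F$ and $\sum_{L\in F}\operatorname{rk}_\pi L^0>d$. Put $U=\bigcap_{L\in F}\widehat{L^0}$. At each point of $U$, the algebras $L$ and $L^0$ have the same essential subspace for every $L\in F$. Checking in each irreducible representation therefore gives $L_F|_U\subseteq N$. Applying (5.1) to $L_F|_U$ contradicts the maximality of $\mathcal K$.

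Suppose the open set $O=\{\pi:\operatorname{rk}_\pi N>d\}$ is nonempty. By (i), $D|_O\ne0$. By (5.1), there is a nonempty open $U\subseteq O\cap\hat D$ with $D|_U\cong C_0(U,M_k)$ for some $k$.

For $f\in C_0(U)$ and $x\in N|_U$, the Dauns–Hofmann theorem gives an element $f\cdot x\in N|_U$ with $\pi(f\cdot x)=f(\pi)\pi(x)$ for $\pi\in U$. Put $y=f\cdot x-(f\otimes1_k)x$. For $\pi\in U$,
$$\pi(y)=f(\pi)(1-p_\pi)\pi(x),$$
where $p_\pi$ is the projection onto the essential subspace of $D$. For $\pi\notin U$ we have $\pi(y)=0$. Hence $Dy=0$. By (ii) and $U\subseteq O$, we can choose $f$ and $x$ with $y\ne0$. This contradicts (i). So $O$ is empty, and $N$ is subhomogeneous. ∎

### Step 1: $A$ is subhomogeneous

Suppose not. Then
$$\Big\{a\in A:\sup_{\pi\in\hat A}\operatorname{rank}\pi(a)<\infty\Big\}$$
is a proper ideal, so it lies in a maximal ideal. The corresponding quotient is simple, unital and postliminal, hence a matrix algebra. We obtain a surjection $\rho:A\to M_d$ that kills every subhomogeneous hereditary subalgebra.

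For a frame $\mathcal L$, let $m(\mathcal L)$ be the largest dimension of an irreducible invariant subspace for $\rho(B(\mathcal L))$. Then $1\le m(\mathcal L)\le d$. Choose $\mathcal L$ with $m=m(\mathcal L)$ maximal.

Take $\mathcal K$ from Lemma 5.3, and put $N=\mathcal K^\perp$, $B=B(\mathcal K)$ and $W=W(\mathcal K)$. Since $B\supseteq B(\mathcal L)$, the algebra $\rho(B)$ has an irreducible invariant subspace $V$ with $\dim V\ge m$. Since $\rho(N)=0$, the action of $B$ on $V$ factors through $\Theta(B)\subseteq W$. It extends to an irreducible representation $\sigma$ of $W$ on a space containing $V$ [D, 2.10.2].

For $k>d$, the algebra $M_k$ contains $d+1$ orthogonal projections of rank $\lfloor k/(d+1)\rfloor\geq1$, with a remainder of rank at most $d$. Hence $W$ contains $d+1$ orthogonal equivalent full projections. So $\dim H_\sigma>d\ge\dim V$.

Choose $h$ by Lemma 5.2, and then $P_1,\dots,P_n$ by Lemma 5.1. Each $\rho(P_i)$ acts on $V^n$ as $0$ or $1$. Thus one of them, say $\rho(P)$, is the identity on $V^n$.

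Consider the algebras
$$PM_n(K)P,\qquad K\in\mathcal K\cup\{N\}.$$
Since $P\in M_n(B)$ and $N$ is an ideal of $B$, each is contained in $M_n(K)$. So they are orthogonal subhomogeneous hereditary subalgebras of $PM_n(A)P$. If $x\in PM_n(A)P$ annihilates them, then $xyx^*=0$ for every positive $y$ in every $M_n(K)$. This forces $x=0$, because $\mathcal K\cup\{N\}$ has zero annihilator. So these algebras form a frame $\mathcal L'$ of $PM_n(A)P$.

The algebra $B(\mathcal L')$ contains $PM_n(B)P$, which acts irreducibly on $V^n$. An equivalence $P\sim e_{11}$ identifies $PM_n(A)P$ with $A$. It also identifies the representation on the range of $\rho(P)$ with $\rho$, up to unitary equivalence. Therefore $A$ has a frame with $m(\mathcal L')\ge n\dim V>m$, a contradiction.

### Step 2: $A$ is an AW\*-algebra

By (5.1) and Zorn's lemma, $A$ has an essential ideal of the form
$$I=\bigoplus_iC_0(Y_i,M_{k_i}),$$
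and the $k_i$ are bounded. We claim that $A=\mathcal M(I)$ for *every* such ideal.

The algebra $W=\mathcal M(I)=\prod_iC_b(Y_i,M_{k_i})$ is subhomogeneous and contains $A$. Apply Lemma 5.1 to the family $\mathcal L$ of summands of $I$, for which $B(\mathcal L)=A$. It shows that every self-adjoint $h\in M_n(W)$ commutes with a projection $P\in M_n(A)$ equivalent to $e_{11}$ in $M_n(A)$. In a unital representation of $A$ on a nonzero finite-dimensional space $V$, this projection has rank $\dim V$ on $V^n$. So it acts as neither $0$ nor $1$. By Lemma 5.2, every irreducible representation of $W$ therefore remains irreducible on $A$.

Suppose two inequivalent irreducible representations $\sigma_1,\sigma_2$ of $W$ have equivalent restrictions to $A$. After conjugation, they act on the same space $V$ and agree on $A$. The map $\sigma_1\oplus\sigma_2$ is onto $B(V)\oplus B(V)$. So there is a self-adjoint $h\in M_n(W)$ such that $\sigma_1(h)$ and $\sigma_2(h)$ together generate $B(V^n)$. The corresponding projection $\sigma_1(P)=\sigma_2(P)$ commutes with both, so it is scalar. This is a contradiction.

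The Stone–Weierstrass theorem for postliminal algebras [D, 11.1.6] says that a C\*-subalgebra of a postliminal algebra is the whole algebra if irreducible representations restrict irreducibly and inequivalent ones remain inequivalent. Thus $A=W$, as claimed.

Grouping equal matrix sizes, we obtain a finite direct sum
$$A\cong\bigoplus_kC(X_k,M_k)$$
with each $X_k$ compact Hausdorff. Let $O\subseteq X_k$ be open, and put $Y=O\cup(X_k\setminus\overline O)$, a dense open set. Apply the claim to the essential ideal obtained by replacing the $k$th summand with $C_0(Y,M_k)$. It shows that the function $\chi_O\in C_b(Y)$ extends continuously to $X_k$. Hence $\overline O$ is open.

So each $X_k$ is Stonean, and $C(X_k)$ is an AW\*-algebra. By [B1], $A$ is an AW\*-algebra. This completes the proof of Theorem C. ∎
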